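# Koszul Complexes and the Birkhoff–Witt Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Lie algebra $L=F/R$ over a commutative ring, the kernel of $L\to U(L)$ is the part of $F$ determined by an ideal of a free associative algebra, taken modulo $R$. We study this quotient through Koszul-type complexes of symmetric powers. We determine all integrally closed domains over which every Lie algebra embeds in an associative algebra, and so obtain a converse to the theorem of Lazard and Cartier. For general Noetherian rings we give a necessary condition and new rings over which the embedding always exists. Rings with ordinary double points remain undecided.

## 1. Introduction

Let $K$ be a commutative ring, $F$ a free Lie algebra over $K$, and $T$ the free associative algebra on the same generators. An ideal $R$ of $F$ generates a two-sided ideal $\mathbf r$ of $T$, and $F\cap\mathbf r$ evidently contains $R$. For $L=F/R$, the quotient
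$$N(L):=\frac{F\cap \mathbf r}{R}$$
is the kernel of the map from $L$ to its enveloping algebra $U(L)=T/\mathbf r$. Call $K$ a *Birkhoff–Witt ring* if $N(L)=0$ for every Lie $K$-algebra $L$. The problem considered here is to decide which rings have this property.

Sufficient conditions are classical. Principal ideal domains are Birkhoff–Witt rings by Lazard [9], Dedekind domains by Cartier [3], and $\mathbb Q$-algebras by Cohn [4]. Higgins [6] explained these results by an invariant of the underlying module. In the other direction there are particular examples, due to Shirshov [11] and Cartier [3] in characteristic 2. Cohn [4] proposed a Lie algebra over $k[y_1,y_2,y_3]/(y_1^p,y_2^p,y_3^p)$ for each prime $p$, and Bokut, Chen and Chen [2] verified it for $p=2,3,5$. To our knowledge no converse to the theorem of Lazard and Cartier has been proved.

Our formulation of the problem follows one used for free group rings. Mikhailov and Passi [10] identify the subgroup determined by an ideal, modulo its evident part, with the homology of a Koszul-type complex, typically a derived functor $L_1\mathsf{SP}^n$ of a symmetric power. The same complexes govern $N(L)$. They show that it vanishes when all their cycles lift to tensor powers, and one cycle in degree $p$ supplies all our counterexamples.

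Our main result, Theorem 5.1, states that for an integrally closed domain $K$, Noetherian or not,
$$K\text{ is a Birkhoff–Witt ring}\iff K_{\mathfrak p}\text{ is a valuation ring for each prime }\mathfrak p\text{ containing a prime number.}$$
It rests on Theorem 4.3, valid for all commutative rings: at such a prime, every finitely generated ideal of a Birkhoff–Witt ring is generated by two elements. Normality cannot be dropped. For instance, $\mathbb F_p[x,y]/(x,y)^2$ and the group algebra of the Klein four-group over $\mathbb F_2$ are Birkhoff–Witt rings. On the other hand, $\mathbb F_p[t^2,t^3]$ and $\mathbb Z[2i]$ are not.

Section 2 records the behaviour of $N(L)$ under change of rings. Section 3 relates $N(L)$ to Koszul homology and proves the positive results. In Section 4 we construct non-zero elements of $N(L)$, verifying Cohn's example for every prime along the way. Section 5 contains the classification, together with the case that we leave open.

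## 2. Preliminaries

Lie brackets are alternating. We write $U^+(L)$ for the augmentation ideal of $U(L)$, and add a subscript when the ground ring matters. The *Birkhoff–Witt map* is the natural surjection $\mathsf{SP}(L)\to\operatorname{gr}U(L)$. If it is bijective, then $N(L)=0$. It is bijective whenever $K$ is a $\mathbb Q$-algebra [4]. Its formation commutes with flat base change, so bijectivity can be tested at the maximal ideals of $K$.

Let $K'$ be a quotient or a localization of $K$. Tensor products of $K'$-modules over $K$ and over $K'$ agree, so $U_K^+(L)=U_{K'}^+(L)$ for every Lie $K'$-algebra $L$. Hence:

(2.1) *Quotients and localizations of a Birkhoff–Witt ring are Birkhoff–Witt rings.*

## 3. Derived functors

### 3.1. A Koszul-type complex

For a $K$-module $M$ and $n\ge2$, put
$$D_n(M)=\bigoplus_{a+b=n-2}M^{\otimes a}\otimes\Lambda^2(M)\otimes M^{\otimes b}.$$
Write its generators as $u\langle x,y\rangle v$, and define $d:D_n(M)\to M^{\otimes n}$ by
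$$d(u\langle x,y\rangle v)=u(xy-yx)v.$$
The cokernel of $d$ is $\mathsf{SP}^n(M)$. Its kernel contains the submodule $E_n(M)$ spanned by the elements
$$u\langle x,y\rangle v(zw-wz)v'-u(xy-yx)v\langle z,w\rangle v',\tag{3.1}$$
$$u\Big(\sum_{\rm cyclic}\big(\langle x,y\rangle z-z\langle x,y\rangle\big)\Big)v.\tag{3.2}$$
Set $B_n(M)=\ker d/E_n(M)$. This functor commutes with filtered colimits and with flat base change.

The next two lemmas are essentially due to Higgins [6]. We include their proofs.

**Lemma 3.1.** *If $B_n(L)=0$ for all $n$, then the Birkhoff–Witt map of $L$ is bijective.*

*Proof.* Define $\partial(u\langle x,y\rangle v)=u(xy-yx-[x,y])v$. The image of $\partial$ is the kernel $J$ of the map from the tensor algebra of $L$ onto $U(L)$.

The element (3.1) has the same image under $\partial$ as
$$u\langle x,y\rangle v[z,w]v'-u[x,y]v\langle z,w\rangle v'.$$
By the Jacobi identity, (3.2) has the same image as $-u\big(\sum_{\rm cyclic}\langle[x,y],z\rangle\big)v$. Thus $\partial E_n\subseteq\partial D_{n-1}$, where $D_1=0$.

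Write a non-zero $j\in J$ as $\partial(\xi_2+\dots+\xi_n)$ with $\xi_i\in D_i$ and $n$ minimal. If $d\xi_n=0$, then $\xi_n\in E_n$ and $n$ can be lowered. So the leading term of $j$ is $d\xi_n$, which vanishes in $\mathsf{SP}^n(L)$. $\square$

**Lemma 3.2.** *If $P$ is free of finite rank, then $B_n(P)=0$.*

*Proof.* Order a basis of $P$, and order words of length $n$ lexicographically. The module $D_n(P)$ has a basis of elements $u\langle x,y\rangle v$, with $u,v$ words and $x>y$ letters. Say that this element *starts* at the word $uxyv$.

Two basis elements starting at the same word are congruent modulo $E_n(P)$ and elements starting at smaller words. This follows from (3.1) if their brackets are disjoint, and from (3.2) if they overlap.

For each word that is not non-decreasing, choose one basis element starting there. By induction the chosen elements span $D_n(P)/E_n(P)$. Their images under $d$ have distinct leading words, and so are linearly independent. $\square$

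Now let $M=P/Q$, with $P$ free of finite rank, and consider the Koszul-type complex
$$\Lambda^2(Q)\otimes\mathsf{SP}^{n-2}(P)\longrightarrow Q\otimes\mathsf{SP}^{n-1}(P)\xrightarrow{\ \kappa\ }\mathsf{SP}^n(P).\tag{3.3}$$
When $Q$ is projective, its middle homology is $L_1\mathsf{SP}^n(M)$ [8]. Put
$$W_n=\bigoplus_{a+b=n-1}P^{\otimes a}\otimes Q\otimes P^{\otimes b}.$$
We have the natural map $\iota:W_n\to P^{\otimes n}$, with cokernel $M^{\otimes n}$, and the natural surjection $q:W_n\to Q\otimes\mathsf{SP}^{n-1}(P)$.

**Theorem 3.3.** *The middle homology of (3.3) maps onto $B_n(M)$. This map annihilates the class of every cycle in $q(\ker\iota)$.*

*Proof.* Let $w\in W_n$ satisfy $\kappa q(w)=0$. Then $\iota w=d\xi$ for some $\xi\in D_n(P)$, which is unique modulo $E_n(P)$ by Lemma 3.2. The image of $\xi$ in $D_n(M)$ lies in $\ker d$. Denote its class by $\beta(w)\in B_n(M)$.

Every element of $\ker d\subseteq D_n(M)$ lifts to some $\xi\in D_n(P)$ with $d\xi\in\iota W_n$, so $\beta$ is surjective. Clearly $\beta(w)=0$ if $\iota w=0$.

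The kernel of $q$ is spanned by differences of two pure tensors that differ by a transposition of adjacent factors, the factor from $Q$ keeping its marking. The image of such a difference under $\iota$ is $d(u\langle x,y\rangle v)$, where one of the $n$ entries lies in $Q$. This element of $D_n(P)$ dies in $D_n(M)$. Hence $\beta$ factors through $\ker\kappa$.

Finally, a boundary $\rho\otimes\rho'm-\rho'\otimes\rho m$ lifts to $\underline\rho\,\rho'\tilde m-\rho\,\underline{\rho'}\,\tilde m$. Here $\tilde m$ is a tensor lifting $m$, and the marked factor is underlined. This lift lies in $\ker\iota$. $\square$

### 3.2. Chain modules

Call $M$ a *chain module* if it has a presentation on generators $e_1,\dots,e_r$ in which each defining relation involves at most two consecutive generators $e_i,e_{i+1}$. Cyclic modules are chain modules, and so are finite direct sums of chain modules.

**Theorem 3.4.** *If $M$ is a filtered colimit of chain modules, then $B_n(M)=0$ for all $n$.*

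*Proof.* We may assume that $M=P/Q$ is a chain module. Let $s:\mathsf{SP}^n(P)\to P^{\otimes n}$ be the linear map that writes each monomial in non-decreasing order.

Let $\rho\in Ke_i+Ke_{i+1}$ be a defining relation, and let $m$ be a monomial of degree $n-1$. Write $m$ in non-decreasing order as $m'm''$, where $m'$ contains the letters of index at most $i$ and $m''$ the others. Both $m'e_im''$ and $m'e_{i+1}m''$ are non-decreasing. Hence $m'\underline\rho\,m''\in W_n$ satisfies
$$q(m'\underline\rho\,m'')=\rho\otimes m,\qquad \iota(m'\underline\rho\,m'')=s\kappa(\rho\otimes m).$$
The elements $\rho\otimes m$ span $Q\otimes\mathsf{SP}^{n-1}(P)$. So each $\zeta\in\ker\kappa$ has a lift $w$ with $\iota w=s\kappa\zeta=0$. Theorem 3.3 now gives $B_n(M)=0$. $\square$

**Theorem 3.5.** *Let $(K,\mathfrak m,k)$ be a local ring satisfying one of the following conditions.*

1. *The ideals of $K$ are totally ordered by inclusion.*
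2. *$\mathfrak m^2=0$ and $\dim_k\mathfrak m=2$.*
3. *$K$ is Artinian and Gorenstein of length 4, and $\dim_k\mathfrak m/\mathfrak m^2=2$.*

*Then the Birkhoff–Witt map of every Lie $K$-algebra is bijective.*

*Proof.* Every module is a filtered colimit of finitely presented ones. By Lemma 3.1 it therefore suffices to prove $B_n(M)=0$ for finitely presented $M$.

In case (1), which is classical, a presentation matrix has an entry dividing all the others. It can thus be diagonalized, and $M$ is a direct sum of cyclic modules.

In cases (2) and (3) there is a faithfully flat local extension $K'$ of $K$ with maximal ideal $\mathfrak mK'$ and algebraically closed residue field [5, Chapter 0, (10.3.1)]. It satisfies the same hypothesis, so we may assume that $k$ is algebraically closed.

In case (2), let $x,y$ be a basis of $\mathfrak m$. Take a minimal presentation $M=P/Q$ and put $\bar P=P/\mathfrak mP$. Then $Q\subseteq\mathfrak mP=x\bar P\oplus y\bar P$, which gives two linear maps $Q\to\bar P$. Kronecker's normal form for a pencil provides bases such that both maps send each basis vector of $Q$ into the span of the same two consecutive basis vectors of $\bar P$. Hence $M$ is a chain module.

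In case (3), the ideal $\mathfrak m^2$ is the socle of $K$. An element of $M$ not annihilated by $\mathfrak m^2$ generates a copy of $K$, which splits off because $K$ is self-injective. So $M$ is the direct sum of a free module and a $K/\mathfrak m^2$-module. The latter is a chain module over $K/\mathfrak m^2$ by case (2). It remains one over $K$, since the additional relations $\mathfrak m^2e_i=0$ each involve one generator. $\square$

## 4. Identification theorems

We start from the cycle $\rho\otimes\rho^{p-1}$ of (3.3), where $\rho$ is a relation whose $p$th power vanishes in the symmetric algebra. This is the element underlying the examples of Cartier and Cohn. Our replacement of three variables by monomials in two resembles the account of Rips's example in [1].

**Theorem 4.1.** *Let $k$ be a field of characteristic $p>0$. Take either*

* *$A=k[y_1,y_2,y_3]$ and $\alpha_i=y_i$, or*
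* *$A=k[s,t]$ and $(\alpha_1,\alpha_2,\alpha_3)=(s^3,s^2t^2,t^3)$.*

*Put $C=A/(\alpha_1^p,\alpha_2^p,\alpha_3^p)$. Let $L$ be the Lie $C$-algebra with generators $x_1,x_2,x_3$ and the single relation $\rho=\alpha_1x_1+\alpha_2x_2+\alpha_3x_3$. Then $\rho^p$ represents a non-zero element of $N(L)$. In particular, $k[s,t]$ is not a Birkhoff–Witt ring.*

The first case is Cohn's algebra, up to the sign of $x_3$.

*Proof.* We first check that
$$\alpha_1^i\alpha_2^j\alpha_3^l\neq0\ \text{ in } C\qquad\text{if } i+j+l=p\ \text{ and }\ i,j,l<p.\tag{4.1}$$
This is clear in the first case. In the second, the monomial is $s^{3i+2j}t^{3l+2j}$, and both exponents are less than $3p$. They are both at least $2p$ only if $i\ge2l$ and $l\ge2i$, which would force $j=p$.

Let $\mathfrak L$ be the free Lie $k$-algebra on $X_1,X_2,X_3$. By Jacobson's formula,
$$\Lambda=(X_1+X_2+X_3)^p-X_1^p-X_2^p-X_3^p$$
lies in its component $\mathfrak L_p$ of degree $p$. Define $\psi:\mathfrak L\to F$ by $X_i\mapsto\alpha_ix_i$. Since $\alpha_i^p=0$, we have $\rho^p=\psi(\Lambda)\in F\cap\mathbf r$. It remains to prove that $\psi(\Lambda)\notin R$.

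The component $\mathfrak L_p$ is zero in the multidegrees $(p,0,0)$, $(0,p,0)$ and $(0,0,p)$. Hence (4.1) shows that $\psi$ is injective on $\mathfrak L_p$.

Grade $C$ by the exponent vectors of monomials, and extend this to a *weight* on $F$ by giving $x_i$ the weight $-\deg\alpha_i$. Then $\rho$ and $\psi(\Lambda)$ have weight zero. The part of $R$ of bracket length $p$ and weight zero is spanned over $k$ by elements
$$c\,[\rho,x_{i_2},\dots,x_{i_p}],$$
where $c$ is a monomial with the same exponent vector as $\alpha_{i_2}\cdots\alpha_{i_p}$. Thus $c$ equals this product, and the element is $\psi([X_1+X_2+X_3,X_{i_2},\dots,X_{i_p}])$.

Consequently, if $\psi(\Lambda)\in R$, then $\Lambda$ lies in the ideal of $\mathfrak L$ generated by $X_1+X_2+X_3$. But the substitution $X_3=-X_1-X_2$ takes $\Lambda$ to $(X_1+X_2)^p-X_1^p-X_2^p$, which is non-zero. So $N(L)\ne0$. The last assertion follows from (2.1). $\square$

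The next result carries such an element to other rings. The point is that a fraction which need not belong to $K$ can still be moved across the factors of a product in $U_K(L)$, once the product has been multiplied by a suitable element of $K$.

**Theorem 4.2.** *Let $B$ be a commutative $K$-algebra and let $c\in K$. Suppose that $B$ is generated over $K$ by elements $\theta$, each of which satisfies an equation*
$$c\theta=a\qquad\text{or}\qquad c=a\theta$$
*in $B$, for some $a\in K$. If $K$ is a Birkhoff–Witt ring, then so is $B/\operatorname{Ann}_B(c)$.*

*Proof.* Let $\mathfrak g$ be a Lie algebra over $B/\operatorname{Ann}_B(c)$. Write $\mathfrak g=F/R$, with $F$ a free Lie algebra over $B$, and put $L=F/cR$.

Since $F$ is a free $B$-module and $\operatorname{Ann}_B(c)F\subseteq R$, the condition $cf\in cR$ implies $f\in R$. Thus, if $\tilde g\in L$ denotes any lift of $g\in\mathfrak g$, the rule $g\mapsto c\tilde g$ is a well-defined injection $\mathfrak g\to L$.

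Regard $L$ as a Lie algebra over $K$, and for $n\ge1$ set
$$\sigma(g_1,\dots,g_n)=c\,\tilde g_1\cdots\tilde g_n\in U_K(L).$$
The scalar $c$ can be attached to any factor, so this is independent of the lifts. It is also $K$-multilinear.

Let $\theta$ be one of the given generators. We claim that multiplying one argument by $\theta$ gives a result independent of the argument chosen. If $c\theta=a$, the result is always $a\tilde g_1\cdots\tilde g_n$. If $c=a\theta$, then, displaying only the two factors concerned,
$$c\,(\theta\tilde g)\cdots\tilde h=(\theta\tilde g)\cdots(a\theta\tilde h)=(a\theta\tilde g)\cdots(\theta\tilde h)=c\,\tilde g\cdots(\theta\tilde h).$$
This proves the claim. It follows that $\sigma$ is defined on the positive tensor powers of $\mathfrak g$ over $B$.

Moreover $\sigma$ annihilates each element $u(gh-hg-[g,h])v$, because $[\tilde g,\tilde h]$ is a lift of $[g,h]$. We obtain an additive map
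$$\sigma:U_B^+(\mathfrak g)\longrightarrow U_K(L),\qquad \sigma(g)=c\tilde g\quad(g\in\mathfrak g).$$
Hence $g\mapsto c\tilde g$ embeds $N(\mathfrak g)$ in $N_K(L)$, which is zero. $\square$

**Theorem 4.3.** *Let $K$ be a Birkhoff–Witt ring, and let $\mathfrak p$ be a prime ideal containing a prime number. Then every finitely generated ideal of $K_{\mathfrak p}$ can be generated by two elements.*

*Proof.* By (2.1) we may assume that $(K,\mathfrak m,k)$ is local, with $k$ of characteristic $p>0$. Suppose that a finitely generated ideal $I$ needs more than two generators. Then $\dim_kI/\mathfrak mI\ge3$ by Nakayama's lemma. After passing to a quotient of $K$, we may assume that $\mathfrak mI=0$ and that $I$ has a $k$-basis $\lambda_0,\lambda_1,\lambda_2$.

Define a $k[s,t]$-linear map
$$\varphi:I\otimes_kk[s,t]\longrightarrow k[s,t],\qquad \lambda_0\mapsto1,\quad\lambda_1\mapsto s,\quad\lambda_2\mapsto t.$$
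Its domain is the ideal $IK[s,t]$ of $K[s,t]$, so $\ker\varphi$ is an ideal of $K[s,t]$. Put $B=K[s,t]/\ker\varphi$ and $c=\lambda_0$.

In $B$ we have $cs=\lambda_1$ and $ct=\lambda_2$. For $f\in K[s,t]$, the element $\varphi(cf)$ is the reduction of $f$ modulo $\mathfrak m$. Therefore $B/\operatorname{Ann}_B(c)=k[s,t]$. By Theorem 4.2 this is a Birkhoff–Witt ring, contrary to Theorem 4.1. $\square$

Using both kinds of equation in Theorem 4.2 gives a further restriction. For a local ring $(K,\mathfrak m,k)$, let
$$\mathcal Q(K)=\ker\{\mathsf{SP}^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3\}$$
be its space of quadratic relations.

**Theorem 4.4.** *Let $(K,\mathfrak m,k)$ be a Noetherian local Birkhoff–Witt ring, with $k$ of positive characteristic. Then either $\mathfrak m$ is principal, or $\dim_k\mathfrak m/\mathfrak m^2=2$ and $\mathcal Q(K)$ is not contained in $k\ell^2$ for any $\ell\in\mathfrak m/\mathfrak m^2$. In particular, $K$ has Krull dimension at most one.*

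*Proof.* By Theorem 4.3 we may assume that $\dim_k\mathfrak m/\mathfrak m^2=2$. Suppose that $\mathcal Q(K)\subseteq k\ell^2$, where we may take $\ell\ne0$.

By Cohen's structure theorem, $K/\mathfrak m^3$ is a quotient of a two-dimensional regular local ring $(S,\mathfrak n)$. Choose generators $x,y$ of $\mathfrak n$ with $x$ lifting $\ell$. Then $K$ maps onto $S/J$, where
$$J=(x^2)+\mathfrak n^3=(x^2,xy^2,y^3).$$
So $S/J$ is a Birkhoff–Witt ring.

In the fraction field of $S$, put $s=x/y$ and $t=y^2/x$, so that $y=st$ and $x=s^2t$. Let $S'=S[s,t]$ and $\mathfrak q=(s,t)S'$. The ring $S'_{\mathfrak q}$ is obtained from $S$ by two successive quadratic transforms, at the points $(y,s)$ and $(s,t)$. It is therefore regular of dimension two, with residue field $k$. We have
$$JS'=(s^4t^2,s^4t^3,s^3t^3)=s^3t^2\mathfrak q.$$

Apply Theorem 4.2 to $B=S'/JS'$ and $c=x$, using the equations $c=ys$ and $ct=y^2$. Since $S'$ is a domain,
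$$B/\operatorname{Ann}_B(c)=S'/st\,\mathfrak q.$$
Thus its quotient $S'/\mathfrak q^3$ is a Birkhoff–Witt ring. But the ideal $\mathfrak q^2/\mathfrak q^3$ needs three generators, contrary to Theorem 4.3.

Finally, a two-dimensional local ring whose maximal ideal has two generators is regular, and so has $\mathcal Q(K)=0$. This gives the assertion on dimension. $\square$

The theorem excludes $\mathbb Z[t]$, $\mathbb Z[\varepsilon]/(\varepsilon^2)$ and $\mathbb F_p[t^2,t^3]$. It also excludes $\mathbb Z[2i]$. At the maximal ideal $(2,2i)$ of this ring, the space $\mathcal Q$ is spanned by $X^2+Y^2=(X+Y)^2$.

## 5. Birkhoff–Witt rings

**Theorem 5.1.** *For an integrally closed domain $K$, the following conditions are equivalent.*

1. *Every Lie $K$-algebra embeds in an associative $K$-algebra.*
2. *The map $\mathsf{SP}(L)\to\operatorname{gr}U(L)$ is bijective for every Lie $K$-algebra $L$.*
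3. *$K_{\mathfrak p}$ is a valuation ring for every prime ideal $\mathfrak p$ containing a prime number.*

*Proof.* Assume (3). At each maximal ideal, the localization of $K$ is a valuation ring or a $\mathbb Q$-algebra. Theorem 3.5(1) and Cohn's theorem then give (2). Clearly (2) implies (1).

Assume (1), so that $K$ is a Birkhoff–Witt ring. Replace $K$ by $K_{\mathfrak p}$, with $\mathfrak p$ as in (3). Let $a,b$ be non-zero elements of $K$, and put $u=a/b$. We must show that $u$ or $u^{-1}$ lies in $K$.

By Theorem 4.3, the ideal $(a^2,ab,b^2)$ is generated by two elements. Its three given generators are therefore linearly dependent modulo the maximal ideal times this ideal. This yields an equation
$$\alpha u^2+\beta u+\gamma=0,\qquad \alpha,\beta,\gamma\in K,$$
in which at least one coefficient is a unit.

If $\alpha$ is a unit, then $u$ is integral over $K$, and so $u\in K$. If $\gamma$ is a unit, then $u^{-1}\in K$ for the same reason.

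Suppose that $\beta$ is a unit. The element $v=\alpha u$ satisfies $v^2+\beta v+\alpha\gamma=0$, so $v\in K$. Since $K$ is local, one of $v$ and $v+\beta$ is a unit. In the first case $u^{-1}=\alpha/v\in K$. In the second, $u=-\gamma/(v+\beta)\in K$. $\square$

**Corollary 5.2.** *A normal Noetherian domain is a Birkhoff–Witt ring if and only if each prime ideal containing a prime number has height at most one. In particular, a normal domain that is finitely generated as a ring is a Birkhoff–Witt ring if and only if it is a Dedekind domain or a field.*

*Proof.* A normal Noetherian local domain is a valuation ring exactly when its dimension is at most one. For the second statement, every maximal ideal of a finitely generated ring has finite residue field. $\square$

Our results also give complete answers for two families of non-reduced rings.

**Corollary 5.3.** *Let $k$ be a field of characteristic $p>0$.*

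1. *A local ring with residue field $k$ and $\mathfrak m^2=0$ is a Birkhoff–Witt ring if and only if $\dim_k\mathfrak m\le2$.*
2. *For a finite abelian $p$-group $G$, the group algebra $k[G]$ is a Birkhoff–Witt ring if and only if $G$ is cyclic or is the Klein four-group.*

*Proof.* Statement (1) follows from Theorems 3.5 and 4.3.

For (2), write $k[G]=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r})$, where the $q_i>1$ are the orders of the cyclic factors of $G$. If $r\le1$, apply Theorem 3.5(1). If $r\ge3$, apply Theorem 4.3.

If $r=2$, then $\mathcal Q(k[G])$ is spanned by those $x_i^2$ for which $q_i=2$. Theorem 4.4 excludes every case except $q_1=q_2=2$, and that case is covered by Theorem 3.5(3). $\square$

We have not settled the problem for all Noetherian rings. Theorems 3.5 and 4.4 leave undecided the ordinary double points in positive residue characteristic, such as $\mathbb F_p[[x,y]]/(xy)$, and most of their quotients.

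The two kinds of ring excluded by Theorem 4.4 are familiar from module theory. A local ring with $\mathfrak m^2=0$ and $\dim_k\mathfrak m=3$ is an *Artinian triad*, and $S/(x^2,xy^2,y^3)$ is a *Drozd ring*. These are the minimal wild rings in the work of Klingler and Levy [7]. This suggests the following question.

**Problem.** Let $K$ be a Noetherian local ring of positive residue characteristic that maps onto neither an Artinian triad nor a Drozd ring. Is $K$ a Birkhoff–Witt ring? In particular, is $\mathbb F_p[x,y]/(xy,x^2,y^3)$ one?

## References

1. L. Bartholdi and R. Mikhailov, *Group and Lie algebra filtrations and homotopy groups of spheres*, arXiv:1805.10894.
2. L. A. Bokut, Yuqun Chen and Yongshan Chen, *Gröbner–Shirshov bases for Lie algebras over a commutative algebra*, J. Algebra **337** (2011), 82–102.
3. P. Cartier, *Remarques sur le théorème de Birkhoff–Witt*, Ann. Scuola Norm. Sup. Pisa (3) **12** (1958), 1–4.
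4. P. M. Cohn, *A remark on the Birkhoff–Witt theorem*, J. London Math. Soc. **38** (1963), 197–203.
5. A. Grothendieck, *Éléments de géométrie algébrique III, première partie*, Publ. Math. IHÉS **11** (1961).
6. P. J. Higgins, *Baer invariants and the Birkhoff–Witt theorem*, J. Algebra **11** (1969), 469–482.
7. L. Klingler and L. S. Levy, *Representation type of commutative Noetherian rings I: local wildness*, Pacific J. Math. **200** (2001), 345–386.
8. B. Köck, *Computing the homology of Koszul complexes*, Trans. Amer. Math. Soc. **353** (2001), 3115–3147.
9. M. Lazard, *Sur les algèbres enveloppantes universelles de certaines algèbres de Lie*, Publ. Sci. Univ. Alger, Sér. A **1** (1954), 281–294.
10. R. Mikhailov and I. B. S. Passi, *Free group rings and derived functors*, arXiv:1605.08196.
11. A. I. Shirshov, *On the representation of Lie rings in associative rings*, Uspekhi Mat. Nauk **8** (1953), no. 5, 173–175.
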